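# The Gaussian interference channel with conferencing transmitters: capacity to within log 3 bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Tse determined the capacity region of the two-user Gaussian interference channel with conferencing transmitters to within log 90 ≈ 6.49 bits per user. We reduce the gap to log 3 ≈ 1.585 bits, for all channel gains and all conference capacities. With any number of transmit antennas and at most N antennas per receiver, the gap is N log 3. We also show that Wang and Tse's own outer bound is within log 6 ≈ 2.585 bits of capacity.

## 1. Introduction

### 1.1 Model

Logarithms are to base 2. Throughout, $\{i,j\}=\{1,2\}$, and $[\cdot]$ is the indicator of a statement.

Transmitter $k$ sends $X_k\in\mathbb C^{M_k}$ with block-average power at most 1. With $X=(X_1;X_2)$, receiver $i$ observes
$$Y_i=H_iX+Z_i\in\mathbb C^{N_i}.$$
The noises are independent $\mathcal{CN}(0,I)$ and i.i.d. in time. Transmitter $i$ has a uniform message $m_i$ of rate $R_i$ for receiver $i$, and the two messages are independent.

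Before a block of length $n$, the transmitters hold a conference with any number of rounds. Each symbol that transmitter $i$ sends is a function of $m_i$ and of the symbols it has received. Its whole contribution $V_i$ takes at most $2^{nC_i}$ values. Its codeword is a function of $m_i$ and $V=(V_1,V_2)$. Let $\mathcal C$ be the capacity region under average error probability.

An outer bound $\mathcal O\supseteq\mathcal C$ is *within $\delta$ bits* of $\mathcal C$ if $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal C$ for every $(R_1,R_2)\in\mathcal O$.

Put $N=\max(N_1,N_2)$. Appending zero rows to $H_i$ changes neither $\mathcal C$ nor the bounds below, so we assume $N_1=N_2=N$.

### 1.2 Previous results

- For single antennas and arbitrary parameters, Wang and Tse [1] obtained a gap of $\log 90$. To my knowledge this is the best gap known for the general channel.
- For the real Z-channel, in which one cross link is absent, Bagheri, Motahari and Khandani [2] obtained 1.71 bits per user.
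- Without cooperation, Etkin, Tse and Wang [3] obtained one bit. Multi-antenna versions are due to Telatar and Tse [4] and to Karmakar and Varanasi [5].
- For the different problem of conferencing *receivers*, the known gaps are 2 bits for single antennas [6] and $N_1+N_2$ bits in general [7].

I know of no earlier constant-gap result for multi-antenna conferencing transmitters with general $C_1,C_2$.

### 1.3 New results

Let $A_0,A_1,A_2$ be positive semidefinite matrices of order $M_1+M_2$. Call the triple *admissible* if:

- for $k=1,2$, the matrix $A_k$ vanishes outside the $k$th diagonal block;
- both diagonal blocks of $K=A_0+A_1+A_2$ have trace at most 1.

For $T\subseteq\{1,2\}$, a subscript $T$ denotes summation over $T$, as in $A_T=\sum_{k\in T}A_k$. Define
$$\Lambda_j=(I+H_jA_iH_j^*)^{-1},\qquad B_i=A_iH_j^*\Lambda_jH_jA_i,\qquad P_i=A_i-B_i,$$
$$\Phi_i(T)=[i\in T]B_i+[j\in T]A_j,$$
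and
$$a_i(T)=\log\det\big(I+H_i(P_i+\Phi_i(T))H_i^*\big),\qquad b_i=\log\det(I+H_iKH_i^*),$$
$$d(T)=\log\det\begin{pmatrix}I+H_1KH_1^*&H_1(K-A_T)H_2^*\\ H_2(K-A_T)H_1^*&I+H_2KH_2^*\end{pmatrix}.$$

Let $\mathcal O$ be the set of nonnegative $(R_1,R_2)$ for which there are an admissible triple and numbers $c_1,c_2\ge0$ such that, for all $i$ and $T$,
$$R_i-C_i-c_i+c_T\le a_i(T),\tag{O1}$$
$$R_i+c_j\le b_i,\tag{O2}$$
$$R_1+R_2+c_T\le d(T).\tag{O3}$$
The Schur complement $P_i$ is matrix-concave in $A_i$, and $P_i+\Phi_i(T)=A_T+[i\notin T]P_i$. Hence all right-hand sides are concave in the triple, and $\mathcal O$ can be computed by a finite-dimensional convex program.

**Theorem 1.** *For all $H_1,H_2,C_1,C_2$, the region $\mathcal O$ contains $\mathcal C$ and is within $N\log3$ bits of it. In particular, the gap for the channel of [1] is at most $\log 3<1.585$ bits per user.*

**Theorem 2.** *For single antennas, the explicit polygon that Wang and Tse prove to be within $\log90$ bits of $\mathcal C$ is within $\log 6<2.585$ bits of $\mathcal C$.*

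For real channels, the proof of Theorem 1 applies with every log-determinant and every rate loss halved. The single-antenna gap is then $\frac12\log3<0.793$ bits, which also improves the Z-channel gap of [2].

### 1.4 Method and credit

The proof has two main new steps.

1. The converse (O3) redraws each interfering codeword conditionally on the conference. The variables $c_k$ are kept in the outer bound, and they later determine the rates of the common messages.
2. The code chooses each common codeword from a bin so that it partly cancels the cooperative signals *at the transmit antennas*. This saves transmit power at a small cost in rate.

The four-way message split comes from [1] and builds on Han and Kobayashi [8]. Taking the private covariance to be a conditional covariance follows [4, 5]. Conditioning on the conference follows Willems [9] and Bross, Lapidoth and Wigger [10]. Conditionally independent copies are a standard converse tool [4, 11]. The bin selection is Gelfand–Pinsker coding [12], implemented with a likelihood encoder [13].

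**Convention.** We subtract $\log \pi e$ per complex dimension from differential entropies. A Gaussian vector then has entropy $\log\det\operatorname{Cov}$, and $h(Z_i)=0$. Entropies and densities of degenerate Gaussian vectors are taken on their supporting subspaces.

## 2. The converse

In this section all signals are length-$n$ sequences. Fix a sequence of codes whose error probability tends to zero.

The message pairs that produce a given transcript form a product set, so $m_1$ and $m_2$ are independent given $V$ [9]. Also, $V$ is a function of $(m_j,V_i)$. Therefore
$$H(m_i|V)=H(m_i|V_i,m_j)\ge n(R_i-C_i).\tag{1}$$

Write $X=\xi_0+\xi_1+\xi_2$, where $\xi_0=E[X|V]$ and $\xi_k$ is supported on the coordinates of transmitter $k$. Given $V$, the vectors $\xi_1,\xi_2$ are independent with mean zero, and $\xi_k$ is a function of $m_k$. Thus the matrices $A_k=\frac1n\sum_tE[\xi_{k,t}\xi_{k,t}^*]$, $k=0,1,2$, form an admissible triple. Put
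$$S_i=H_j\xi_i+Z_j,\qquad nc_i=h(S_i|V)=I(m_i;S_i|V)\ge0.$$
We repeatedly use the fact that a sequence with time-averaged second-moment matrix $\Sigma$ has entropy at most $n\log\det\Sigma$.

**Proof of (O2).** Conditional independence gives $h(Y_i|m_i,V)=h(S_j|V)=nc_j$. By Fano's inequality,
$$nR_i-o(n)\le I(m_i,V;Y_i)\le nb_i-nc_j.$$

**Proof of (O1).** Take $i=1$ and let $Y^T=H_1\xi_1+[2\in T]H_1\xi_2+Z_1$. Given $V$, the difference $Y_1-Y^T$ is independent of $(m_1,Y^T)$. By (1), Fano's inequality and data processing,
$$n(R_1-C_1)-o(n)\le I(m_1;Y^T|V).$$
Moreover,
$$h(Y^T|m_1,V)=h(Y^T|m_1,V,S_1)=[2\in T]\,nc_2.$$

If $1\in T$, then $h(Y^T)\le na_1(T)$, and (O1) follows.

If $1\notin T$, then
$$I(m_1;Y^T|V)\le I(m_1;S_1,Y^T|V)\le nc_1+h(Y^T|S_1)-[2\in T]\,nc_2.$$
The sequence $Y^T-H_1A_1H_2^*\Lambda_2S_1$ has averaged second moment $I+H_1(P_1+[2\in T]A_2)H_1^*$. So $h(Y^T|S_1)\le na_1(T)$, and (O1) follows again.

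**Proof of (O3).** Given $V$, draw $\xi_1',\xi_2'$ with the conditional laws of $\xi_1,\xi_2$, independently of each other, the messages and the noises. Let $Y_i'$ be $Y_i$ with $\xi_j$ replaced by $\xi_j'$ if $j\in T$, and let $Y_i'=Y_i$ otherwise.

Each pair $(m_i,Y_i')$ has the same law as $(m_i,Y_i)$. Hence $H(m_i|Y_i')=o(n)$, and
$$n(R_1+R_2)-o(n)\le h(Y_1',Y_2')-h(Y_1',Y_2'|m_1,m_2).$$
The averaged second moment of $(Y_1',Y_2')$ is the matrix defining $d(T)$, so the first term is at most $nd(T)$.

The messages determine $V,\xi_0,\xi_1,\xi_2$. Given the messages, $Y_1'$ and $Y_2'$ are therefore independent, and $Y_i'$ is a translate of $[j\in T]H_i\xi_j'+Z_i$. So the conditional entropy equals $nc_T$.

We have proved (O1)–(O3) up to $o(1)$. The admissible triples form a compact set, and the $c_i$ are bounded by (O2). Passing to a subsequence gives $\mathcal C\subseteq\mathcal O$. ∎

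## 3. Gaussian estimates

Set
$$\delta=N\log3,\qquad \eta=N\log\tfrac98,\qquad \mu_i=b_i-N\log\tfrac95.$$
Sections 3–5 prove the following proposition, which completes Theorem 1.

**Proposition 3.** *Suppose that an admissible triple, real numbers $R_1,R_2$ and numbers $c_1,c_2\ge0$ satisfy (O1)–(O3). Then $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal C$.*

From now on $\xi_k\sim\mathcal{CN}(0,A_k)$, $k=0,1,2$, are single-letter vectors, independent of each other and of the noises. Define
$$X^\circ=\xi_0+\xi_1+\xi_2,\qquad Y_i^\circ=H_iX^\circ+Z_i,\qquad S_i=H_j\xi_i+Z_j,$$
$$\xi_{ic}=E[\xi_i|S_i]=A_iH_j^*\Lambda_jS_i,\qquad \xi_{ip}=\xi_i-\xi_{ic}.$$
The five vectors $\xi_0,\xi_{1c},\xi_{1p},\xi_{2c},\xi_{2p}$ are independent, with covariances $A_0,B_1,P_1,B_2,P_2$. Direct calculation gives
$$H_jP_iH_j^*=I-\Lambda_j.\tag{2}$$

Let
$$D_i=H_i\big(X^\circ-\xi_{ip}-E[X^\circ|Y_j^\circ]\big).$$
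Both $D_i$ and $Y_j^\circ$ are linear functions of $(\xi_0,S_i,\xi_j)$, which is independent of $\xi_{ip}$. Also, $D_i$ is the error in estimating $H_i(X^\circ-\xi_{ip})$ from $Y_j^\circ$. Hence $D_i$, $\xi_{ip}$ and $Y_j^\circ$ are mutually independent.

Choose matrices $F_i$ and $G_{ki}$ with
$$E[X^\circ|D_i]=F_iD_i,\qquad E[\xi_{kc}|D_i]=G_{ki}D_i.$$

**Lemma 4.**

(a) $H_iF_iD_i=D_i$.

(b) $\operatorname{Cov}(H_jF_iD_i)\preceq\Lambda_j$.

(c) $\operatorname{Cov}(E[H_i\xi_{jp}|D_i])\preceq\Lambda_i(I-\Lambda_i)$.

*Proof.* (a) The vector $H_iX^\circ-D_i$ is a linear function of $(\xi_{ip},Y_j^\circ)$, so it is independent of $D_i$.

(b) Since $E[Y_j^\circ|D_i,\xi_{ip}]=0$,
$$H_jF_iD_i+H_j\xi_{ip}=-E[Z_j|D_i,\xi_{ip}].$$
The two terms on the left are independent, and the right side has covariance at most $I$. Now use (2).

(c) We have $E[H_i\xi_{jp}|\xi_0,S_i,\xi_j]=\Lambda_iH_i\xi_j$, whose covariance is $\Lambda_i(I-\Lambda_i)$. Since $D_i$ is a function of $(\xi_0,S_i,\xi_j)$, the conditional expectation given $D_i$ has no larger covariance. ∎

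The next lemma is stated for receiver 1, and the symmetric statement holds for receiver 2. Put
$$\Gamma(T)=\tfrac85I-\tfrac25\Lambda_1+H_1\big(\tfrac35P_1+\tfrac45B_T\big)H_1^*,\qquad e(T)=D_1-\tfrac12\sum_{k\in T}H_1G_{k1}D_1.$$

**Lemma 5.** *For every $T\subseteq\{1,2\}$,*
$$\log\det\Gamma(T)\ge a_1(T)+N\log\tfrac35,\tag{3}$$
$$\log\det\big(\Gamma(T)+\tfrac25\operatorname{Cov}e(T)\big)\ge d(T)-b_2+N\log\tfrac8{25}.\tag{4}$$

*Proof.* Write $\Lambda=\Lambda_1$, $\Phi=\Phi_1(T)$ and $e=e(T)$. By (2),
$$H_1\Phi H_1^*\preceq H_1B_TH_1^*+I-\Lambda.\tag{5}$$
Since $\frac35(2I-\Lambda)\preceq\frac85I-\frac25\Lambda$, we obtain $\frac35(I+H_1(P_1+\Phi)H_1^*)\preceq\Gamma(T)$. This proves (3).

For (4), let $Y'=H_1(X^\circ-\xi_T+\xi_T')+Z'$, where $\xi_T'$ and $Z'$ are fresh independent copies of $\xi_T$ and $Z_1$. The covariance of $(Y',Y_2^\circ)$ is the matrix defining $d(T)$. Thus
$$d(T)-b_2=\log\det\Sigma,\qquad \Sigma=\operatorname{Cov}(Y'|Y_2^\circ).$$

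Let $f=H_1([1\in T]\xi_{1c}+[2\in T]\xi_2)$, so that $\operatorname{Cov}f=H_1\Phi H_1^*$. Estimating $Y'$ by $H_1E[X^\circ|Y_2^\circ]$ leaves the error
$$(D_1-f)+[1\notin T]H_1\xi_{1p}+H_1\xi_T'+Z'.$$
These four terms are independent, and $[1\notin T]P_1+A_T=P_1+\Phi$. Therefore
$$\Sigma\preceq I+H_1P_1H_1^*+\operatorname{Cov}f+\operatorname{Cov}(D_1-f).\tag{6}$$

Let $g=[2\in T]H_1\xi_{2p}$, and let a hat denote $E[\,\cdot\,|D_1]$. Then $e=D_1-\frac12(\hat f-\hat g)$, so
$$D_1-\hat f=\tfrac45\big(\tfrac54e\big)+\tfrac16(-3\hat f)+\tfrac1{30}(-15\hat g).$$
The weights $\frac45,\frac16,\frac1{30}$ sum to 1. Matrix convexity of $x\mapsto xx^*$ gives
$$\operatorname{Cov}(D_1-\hat f)\preceq\tfrac54\operatorname{Cov}e+\tfrac32\operatorname{Cov}\hat f+\tfrac{15}2\operatorname{Cov}\hat g.$$
The residual $f-\hat f$ is independent of $D_1$. Adding its covariance and using Lemma 4(c), we get
$$\operatorname{Cov}(D_1-f)\preceq\tfrac54\operatorname{Cov}e+\tfrac32\operatorname{Cov}f+\tfrac{15}2\Lambda(I-\Lambda).$$

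Insert this in (6) and use (5):
$$\tfrac8{25}\Sigma\preceq\tfrac25\operatorname{Cov}e+H_1\big(\tfrac8{25}P_1+\tfrac45B_T\big)H_1^*+\tfrac8{25}I+\tfrac45(I-\Lambda)+\tfrac{12}5\Lambda(I-\Lambda).$$
It follows that
$$\Gamma(T)+\tfrac25\operatorname{Cov}e-\tfrac8{25}\Sigma\succeq\tfrac2{25}\big(30\Lambda^2-25\Lambda+6I\big)\succeq0,$$
because $25^2<4\cdot30\cdot6$. This proves (4). ∎

## 4. The code

Split each rate as $r_i=r_{io}+r_{ih}+r_{ic}+r_{ip}$. As in [1], the four parts are cooperative common ($o$), cooperative private ($h$), noncooperative common ($c$) and noncooperative private ($p$). A set $\mathcal A\subseteq\{1,2\}$ lists the users that have a noncooperative common codeword. Write $r_{Tc}=\sum_{k\in T}r_{kc}$.

**Lemma 6.** *Let $r_1,r_2>0$ be split into nonnegative parts with $r_{io}+r_{ih}\le C_i$, and with $r_{ic}=0$ for $i\notin\mathcal A$. Suppose that, for both $i$ and all $T\subseteq\mathcal A$,*
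$$r_{ip}+r_{Tc}\le a_i(T)-\delta+\eta-|T|\eta\quad\text{whenever } r_{ip}+[i\in T]r_{ic}>0,\tag{I1}$$
$$r_i+r_{jo}+r_{jc}\le\mu_i,\tag{I2}$$
$$r_{ih}+r_{ip}+r_{Tc}\le d(T)-\mu_j-2\delta-|T|\eta\quad\text{whenever } r_{ih}>0.\tag{I3}$$
*Then $(r_1,r_2)\in\mathcal C$.*

Each required inequality has a positive left side. Since $\mathcal C$ is closed, we may scale the rates down slightly and assume that these inequalities are strict.

### 4.1 Input distribution

Take independent zero-mean Gaussian vectors $W_1,W_2,Q_1,Q_2$ and $\zeta_k$, $k\in\mathcal A$, with
$$\operatorname{Cov}W_i=\tfrac25\operatorname{Cov}D_i,\qquad \operatorname{Cov}Q_i=\tfrac35P_i,\qquad \operatorname{Cov}\zeta_k=\tfrac45B_k.$$
Define
$$U_k=\zeta_k-\tfrac12(G_{k1}W_1+G_{k2}W_2)\qquad(k\in\mathcal A),$$
$$X=U_0+\sum_{k\in\mathcal A}U_k+Q_1+Q_2+F_1W_1+F_2W_2,\tag{7}$$
where $U_0$ is a further independent Gaussian vector, chosen below. The vector $U_k$ lies in the range of $B_k$, on which $\zeta_k$ is nondegenerate. For $k=1,2$, the vectors $U_k$ and $Q_k$ are supported on the coordinates of transmitter $k$.

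We now check the power. Let $\theta_k=\frac12$ for $k\in\mathcal A$, and $\theta_k=1$ otherwise. After substituting for the $U_k$ in (7), the contribution of $W_i$ has the law of
$$\sqrt{2/5}\;E[\xi_0+\theta_1\xi_{1c}+\theta_2\xi_{2c}+\xi_{jp}\mid D_i].$$
Its covariance is at most $\frac25(A_0+\theta_1^2B_1+\theta_2^2B_2+P_j)$. Therefore
$$\operatorname{Cov}(X-U_0)\preceq\tfrac45A_0+\sum_{k=1}^2\Big(\tfrac45\big([k\in\mathcal A]+\theta_k^2\big)B_k+P_k\Big)\preceq K.$$
Choose $U_0$ so that $\operatorname{Cov}X=K$.

To simplify the calculation, receiver $i$ adds independent noise $Z_i^+\sim\mathcal{CN}(0,\frac15\Lambda_i)$ to its observation. In the rest of this section $Y_i$ includes that noise. Then
$$Y_1=H_1\Big(U_0+\sum_{k\in\mathcal A}U_k+Q_1+F_1W_1\Big)+\tilde Z,\qquad \tilde Z=Z_1+Z_1^++H_1(Q_2+F_2W_2).$$
By (2) and Lemma 4(b),
$$\operatorname{Cov}(\tilde Z|W_2)=\tfrac85I-\tfrac25\Lambda_1,\qquad \operatorname{Cov}\tilde Z\preceq\tfrac85I.\tag{8}$$

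### 4.2 Encoding

Fix a small $\varepsilon>0$. Write $W=(W_1,W_2)$ and $m_o=(m_{1o},m_{2o})$. For $k\in\mathcal A$, introduce an index $\ell_k$ of rate $I(U_k;W)+2\varepsilon$. For $k\notin\mathcal A$, the index $\ell_k$ and the codeword $u_k$ are absent.

Generate the codewords
$$u_0(m_o),\qquad w_k(m_o,m_{kh}),\qquad u_k(m_o,m_{kc},\ell_k),\qquad q_k(m_o,m_{kh},m_{kc},\ell_k,m_{kp})$$
independently, each i.i.d. from the marginal law of the corresponding variable.

The transmitters exchange $(m_{ko},m_{kh})$ in one round, after which both know $u_0$ and $w=(w_1,w_2)$. Transmitter $k\in\mathcal A$ picks $\ell_k$ with probability proportional to
$$L_k(\ell_k)=\frac{p(u_k(m_o,m_{kc},\ell_k)\mid w)}{p(u_k(m_o,m_{kc},\ell_k))},$$
where the densities are $n$-fold products. Each transmitter then sends its own coordinates of (7).

Compare this with an *ideal* experiment. There, each $\ell_k$ is uniform, the selected $u_k$ are drawn independently from $p(\cdot|w)$, and all other codewords are drawn as before.

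Let $\bar L_k$ be the average of $L_k$ over $\ell_k$. Given $w$, take as reference measure an i.i.d. codebook $u_k$ with an independent uniform index. The ideal density is then $L_k(\ell_k)$, and the actual density is $L_k(\ell_k)/\bar L_k$. The $L^1$ distance between the two experiments is thus at most $\sum_kE|\bar L_k-1|$.

Split $L_k$ at the level $2^{n(I(U_k;W)+\varepsilon)}$ and bound the variance of the lower part. This gives
$$E|\bar L_k-1|\le2^{-n\varepsilon/2}+2\Pr\nolimits_{\rm ideal}\big\{\log L_k(\ell_k)>n(I(U_k;W)+\varepsilon)\big\}\to0.$$

We may therefore analyse the ideal experiment. In it, the selected codewords and the outputs are i.i.d. with the law of §4.1. All unselected codewords are independent of them and of each other.

### 4.3 Decoding

We treat receiver 1, as receiver 2 is symmetric. It searches over the index tuples of the codewords for
$$\mathcal V=\{U_0,W_1,Q_1\}\cup\{U_k:k\in\mathcal A\}.$$
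Only tuples that give a wrong $m_1$ matter. For such a tuple, let $\mathcal E\subseteq\mathcal V$ be the set of variables whose codeword index differs from the selected one. The index of $q_1$ contains all of $m_1$, so $Q_1\in\mathcal E$. There are three types.

| Type | Indices | $\mathcal E$ | Message rate $r(\mathcal E)$ |
|---|---|---|---|
| 1 | $m_o$ and $m_{1h}$ correct | $\{Q_1\}\cup\{U_k:k\in T\}$ | $r_{1p}+r_{Tc}$ |
| 2 | $m_o$ wrong | $\mathcal V$ (put $T=\mathcal A$) | $r_1+r_{2o}+r_{2c}$ |
| 3 | $m_o$ correct, $m_{1h}$ wrong | $\{Q_1,W_1\}\cup\{U_k:k\in T\}$ | $r_{1h}+r_{1p}+r_{Tc}$ |

Here $T\subseteq\mathcal A$. Type 1 occurs only if $r_{1p}+[1\in T]r_{1c}>0$, and type 3 only if $r_{1h}>0$.

For each $\mathcal E$, consider the log-likelihood ratio
$$\log\frac{p(\mathcal V,Y_1)}{p(\mathcal V\setminus\mathcal E,Y_1)\prod_{v\in\mathcal E}p(v)}.$$
It has the finite mean
$$\Delta(\mathcal E)=\sum_{v\in\mathcal E}h(v)-h(\mathcal E\mid\mathcal V\setminus\mathcal E,Y_1).$$
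The decoder accepts a tuple if, for every $\mathcal E$ in the table, the $n$-letter log-likelihood ratio exceeds $n(\Delta(\mathcal E)-\varepsilon)$. It outputs the message $m_1$ of any accepted tuple.

The true tuple is accepted with probability tending to 1. By a change of measure, a competitor with pattern $\mathcal E$ is accepted with probability at most $2^{-n(\Delta(\mathcal E)-\varepsilon)}$. Take a union bound over the messages and the indices $\ell_k$, $k\in T$. For small $\varepsilon$, decoding succeeds provided that every pattern that occurs satisfies
$$r(\mathcal E)<\Theta(\mathcal E):=\Delta(\mathcal E)-\sum_{k\in T}I(U_k;W).\tag{9}$$

### 4.4 Evaluating (9)

Let
$$U_k'=U_k+\tfrac12G_{k1}W_1=\zeta_k-\tfrac12G_{k2}W_2.$$
Form $\Omega$ from $\mathcal E$ by replacing each $U_k$, $k\in T$, by $U_k'$. Form $\Omega_0$ by replacing it by $\zeta_k$ instead.

The components of $\Omega_0$ are independent, and $I(U_k;W)=h(U_k)-h(\zeta_k)$. The map from $\mathcal E$ to $\Omega$ is a known translation in type 1, and a linear map of determinant 1 in types 2 and 3. Hence
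$$\Theta(\mathcal E)=h(\Omega_0)-h(\Omega\mid\mathcal V\setminus\mathcal E,Y_1).$$

Subtract from $Y_1$ its part that is a linear function of $\mathcal V\setminus\mathcal E$. What remains is
$$\tilde Y=\begin{cases}H_1(Q_1+U'_T)+\tilde Z&\text{(type 1)},\\ Y_1&\text{(type 2)},\\ H_1\big(Q_1+U'_T+(F_1-\frac12\sum_{k\in T}G_{k1})W_1\big)+\tilde Z&\text{(type 3)}.\end{cases}$$
In each case $\tilde Y-\tilde Z$ is a function of $\Omega$. By (8),
$$h(\Omega\mid\mathcal V\setminus\mathcal E,Y_1)\le h(\Omega|\tilde Y)=h(\Omega)+h(\tilde Z|\Omega)-h(\tilde Y)\le h(\Omega)+N\log\tfrac85-h(\tilde Y).$$

Next consider the stacked vector $(\frac12G_{k2}W_2)_{k\in T}$. Its covariance has rank at most $N$, because $W_2\in\mathbb C^N$. It equals
$$\tfrac1{10}\operatorname{Cov}E[(\xi_{kc})_{k\in T}\mid D_2]\preceq\tfrac1{10}\operatorname{diag}(B_k)_{k\in T}=\tfrac18\operatorname{Cov}\big((\zeta_k)_{k\in T}\big).$$
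Thus $h(\Omega)-h(\Omega_0)\le N\log\frac98=\eta$, and the difference is zero if $T=\emptyset$. Altogether,
$$\Theta(\mathcal E)\ge h(\tilde Y)-N\log\tfrac85-[T\ne\emptyset]\eta.\tag{10}$$

We apply (10) to each type.

- **Type 1.** By (8), $h(\tilde Y)\ge h(\tilde Y|W_2)=\log\det\Gamma(T)$. By (3), $\Theta\ge a_1(T)-N\log\frac83-|T|\eta$. Since $N\log\frac83=\delta-\eta$, this is the right side of (I1).
- **Type 2.** Since $\operatorname{Cov}X=K$, we have $h(\tilde Y)\ge b_1$. So $\Theta\ge b_1-N\log\frac95=\mu_1$, the right side of (I2).
- **Type 3.** By (8) and Lemma 4(a), $h(\tilde Y)\ge h(\tilde Y|W_2)=\log\det(\Gamma(T)+\frac25\operatorname{Cov}e(T))$. By (4), $\Theta\ge d(T)-b_2-N\log5-|T|\eta$. Since $b_2+N\log5=\mu_2+2\delta$, this is the right side of (I3).

So (9) holds for every pattern that occurs.

To meet the power constraint for every codeword, multiply (7) by a constant slightly below 1. By continuity, the strict inequalities (9) persist. A transmitter whose codeword still violates the constraint sends zero, an event whose probability tends to 0. Finally, fix the codebooks and all encoder and decoder randomness at values whose total error probability is no larger than the average. This proves Lemma 6. ∎

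## 5. Proof of Proposition 3

**Degenerate cases.** If $R_1,R_2\le\delta$, there is nothing to prove.

Suppose $R_2\le\delta<R_1$. Then (O1) and (O2) give $R_1-C_1\le\log\det(I+H_1A_1H_1^*)$ and $R_1\le b_1$. Transmitter 1 shares a submessage of rate $\min(R_1,C_1)$, which both transmitters send with covariance $K-A_1$. It superimposes the rest with covariance $A_1$. Ordinary superposition decoding achieves $(R_1,0)$. The case $R_1\le\delta<R_2$ is symmetric.

**Main case.** Now let $r_i=R_i-\delta>0$ for both $i$. Put
$$\mathcal A=\{k:c_k>\eta\},\qquad \gamma_k=(c_k-\eta)^+.$$
Then $c_k-\eta\le\gamma_k\le c_k$, and $\gamma_T=c_T-|T|\eta$ for $T\subseteq\mathcal A$. For such $T$, (O1)–(O3) give
$$r_i-C_i-\gamma_i+\gamma_T\le a_i(T)-\delta+\eta-|T|\eta,\tag{11}$$
$$r_i+\gamma_j\le b_i-\delta\le\mu_i,\tag{12}$$
$$r_1+r_2+\gamma_T\le d(T)-2\delta-|T|\eta.\tag{13}$$

With $\nu_i=(r_i-C_i)^+$, choose
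$$r_{ic}=\min(\nu_i,\gamma_i),\qquad r_{ip}=\nu_i-r_{ic},$$
$$r_{io}=\min(r_i-\nu_i,\ \mu_j-r_j-r_{ic}),\qquad r_{ih}=r_i-\nu_i-r_{io}.$$
These rates sum to $r_i$ and are nonnegative, by (12). They satisfy $r_{io}+r_{ih}=\min(r_i,C_i)\le C_i$, and $r_{ic}=0$ for $i\notin\mathcal A$. It remains to check the three conditions of Lemma 6.

**(I1).** If the condition is required, then $\nu_i=r_i-C_i>0$. Moreover, either $i\in T$, or $r_{ip}>0$ and hence $r_{ic}=\gamma_i$. In both cases
$$r_{ip}+r_{Tc}=r_i-C_i-r_{ic}+r_{Tc}\le r_i-C_i-\gamma_i+\gamma_T,$$
and (11) applies.

**(I2).** This holds by the definition of $r_{jo}$.

**(I3).** If $r_{ih}>0$, then $r_{io}+r_{ic}=\mu_j-r_j$. So $r_{ih}+r_{ip}=r_1+r_2-\mu_j$. Since $r_{Tc}\le\gamma_T$, (13) applies.

Lemma 6 gives $(r_1,r_2)\in\mathcal C$. This proves Proposition 3 and Theorem 1. ∎

## 6. Proof of Theorem 2

Let every terminal have one antenna, and write $H_i=(h_{i1},h_{i2})$. Put
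$$s_i=|h_{ii}|^2,\qquad v_i=|h_{ij}|^2,\qquad g_i=2\sqrt{s_iv_i},\qquad \sigma=s_1+s_2+v_1+v_2.$$
Use the triple $A_0=0$, $A_1=\operatorname{diag}(1,0)$, $A_2=\operatorname{diag}(0,1)$. Then
$$p_i:=a_i(\emptyset)=\log\Big(1+\frac{s_i}{1+v_j}\Big),\qquad t_i:=a_i(\{j\})=\log(2^{p_i}+v_i),$$
$$a_i(\{i\})=\log(1+s_i),\qquad a_i(\{1,2\})=b_i=\log(1+s_i+v_i),$$
$$d_0:=d(\emptyset)=\log(1+\sigma+|h_{11}h_{22}-h_{12}h_{21}|^2),\qquad d(\{1,2\})=b_1+b_2,$$
$$d_i:=d(\{i\})=\log(2^{b_1+b_2}-v_is_j)=\log(1+\sigma+s_1s_2+v_1v_2+s_iv_j).$$
Also define
$$\bar b_i=\log(2^{b_i}+g_i),\qquad \bar t_i=\log\Big(2^{t_i}+\frac{g_i}{1+v_j}\Big),$$
$$\bar d_0=\log(2^{d_0}+g_1+g_2),\qquad \bar d_i=\log\big(2^{d_i}+(1+v_j)g_i\big).$$

In this notation, the polygon of [1, Section IV] is
$$\begin{aligned}R_i&\le\min\{\log(1+s_i)+C_i,\ \bar b_i\},\\ R_1+R_2&\le\min\{p_i+\bar b_j+C_i,\ \ \bar t_1+\bar t_2+C_1+C_2,\ \ \bar d_0\},\\ 2R_i+R_j&\le\min\{\bar b_i+p_i+\bar t_j+C_1+C_2,\ \ \bar d_i+p_i+1+C_i\}.\end{aligned}$$

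Since $g_i\le s_i+v_i$, each barred quantity exceeds its unbarred version by at most 1. Also $\bar d_0\le d_i+1$, because $|h_{11}h_{22}-h_{12}h_{21}|^2\le2(s_1s_2+v_1v_2)$.

Take a point of the polygon, and set $\rho_i=R_i-1$ and $x_i=\rho_i-C_i$. Then
$$x_i\le\log(1+s_i),\qquad x_1+x_2\le t_1+t_2,\tag{14}$$
$$\rho_j\le b_j,\qquad \rho_j+x_i\le b_j+p_i,\qquad \rho_j+x_1+x_2\le b_j+t_i+p_j,\tag{15}$$
$$\rho_1+\rho_2\le\min(d_0,d_1,d_2),\qquad \rho_1+\rho_2+x_i\le d_i+p_i.\tag{16}$$
We show that $(\rho_1,\rho_2)$ satisfies (O1)–(O3) with
$$c_i=\max\{0,\ x_i-p_i,\ x_1+x_2-t_i-p_j\}.$$

**(O2).** The inequality $\rho_j+c_i\le b_j$ is exactly (15).

**(O1).** The case $T=\emptyset$ follows from the definition of $c_i$. The case $T=\{i\}$ follows from (14), and the case $T=\{1,2\}$ from (O2).

For $T=\{j\}$ we need $x_i-t_i+c_j\le c_i$. The three candidates for $c_j$ give the left sides
$$x_i-t_i,\qquad x_1+x_2-t_i-p_j,\qquad (x_i-p_i)+(x_1+x_2-t_1-t_2).$$
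Each is at most $c_i$, by $t_i\ge p_i$ and (14).

**(O3).** The case $T=\emptyset$ is in (16). The case $T=\{1,2\}$ is the sum of the two inequalities (O2).

For $T=\{i\}$, (16) covers the first two candidates for $c_i$. For the third, note that $2^{p_i}s_j\le(1+s_i)s_j\le2^{d_i}$. Hence
$$2^{p_i+b_1+b_2}=2^{p_i}(2^{d_i}+v_is_j)\le2^{d_i+t_i}.$$
Adding the middle inequality of (15) for $i=1$ and $i=2$ now gives
$$\rho_1+\rho_2+x_1+x_2\le p_1+p_2+b_1+b_2\le d_i+t_i+p_j,$$
as required.

Proposition 3, applied to $(\rho_1,\rho_2)$, gives $((R_1-\log6)^+,(R_2-\log6)^+)\in\mathcal C$. ∎

## 7. Remarks

The converse allows any number of conference rounds, while the code uses a single simultaneous exchange of message bits. Further interaction therefore gains at most $N\log 3$ bits per user.

I do not claim that $\log3$ is the smallest possible gap. At $C_1=C_2=0$, the one-bit result of [3] is sharper. Whether a one-bit gap holds for all conference capacities is left open.
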